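# A least-squares proof of the Kang–Ulukus inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Ulukus proved a data processing inequality for the singular values of a joint distribution. They combined it with the spectrum of a Kronecker power to obtain a single-letter necessary condition for an $n$-letter Markov chain. We prove the necessary condition, including its conditional form, by an induction whose step is one line of the law of total variance. The proof uses neither the data processing inequality nor a tensorization theorem. We prove the data processing inequality separately, with one test function.

## 1. The theorem

As in [1], alphabets are finite. Symbols of probability zero are deleted. Let $\lambda_1(X;Y)\ge\lambda_2(X;Y)\ge\cdots$ be the singular values, padded with zeros, of the matrix

$$\tilde P_{XY}(x,y)=\frac{p(x,y)}{\sqrt{p(x)p(y)}}.$$

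Write $\lambda_i(X;Y\mid C)$ for the same numbers under the conditional law given an event $C$. The main result of [1] has two parts.

**Theorem A (data processing).** If $X\to Y\to Z$ is a Markov chain, then for all $i\ge2$,

$$\lambda_i(X;Z)\le\lambda_i(X;Y)\,\lambda_2(Y;Z)\le\lambda_i(X;Y).$$

**Theorem B (single-letter condition).** Let $\rho\ge0$, and let $(U_1,V_1),\dots,(U_n,V_n)$ be independent pairs with $\lambda_2(U_k;V_k)\le\rho$ for every $k$. Suppose that $X\to U^n\to V^n\to Z$. Let $C$ be an event of positive probability that prescribes the values of any subset, possibly empty, of the $2n$ letters $U_k,V_k$. Then for all $i\ge2$,

$$\lambda_i(X;Z\mid C)\le\rho .$$

Theorem A is Theorem 2 of [1]. Theorem B contains Theorems 4 and 5 of [1], where the pairs are identically distributed. It is the statement used in both coding applications there.

## 2. Earlier proofs and what is new

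**Theorem B.** The standard proof has two stages. One first proves $\lambda_2(U^n;V^n)\le\rho$, the tensorization theorem of Csáki and Fischer [3] and Witsenhausen [4]. One then attaches $X$ and $Z$ by data processing. The simplest versions I know are the following.

| Route | First stage | Further steps |
|---|---|---|
| Kang–Ulukus [1], Kumar [5] | Singular value decomposition of a Kronecker product | Data processing, twice |
| Chang–Chen [6, §2.3] | Total covariance, two uses of Cauchy–Schwarz, and total variance | Induction on $n$, then data processing twice |
| Beigi–Gohari [7, 8] | Tensorization of a two-parameter "ribbon" of variance inequalities | Data processing for the ribbon, and a theorem recovering $\lambda_2$ from it |

The new contribution is a one-stage proof. We induct directly on the inequality

$$\operatorname{Var}\big(f(X)-g(Z)\big)\ge(1-\rho^2)\operatorname{Var}f(X).$$

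It is linear in the variances, so the two terms in the law of total variance simply add, and Cauchy–Schwarz is not needed. The channels producing $X$ and $Z$ stay inside the induction. The data processing stage is thereby replaced by the case $n=0$, in which $X$ and $Z$ are independent. No product spectrum is computed and no auxiliary measure of correlation is introduced.

The ingredients are known. The least-squares description of $\lambda_2$ goes back to Rényi [2]; see also [11, Theorem 2]. Conditioning on one pair is the step used in [6]. Beigi and Gohari [7, 8] use total variance to tensorize linear variance inequalities. I have not seen these ingredients combined into this direct proof.

**Theorem A.** Kang and Ulukus identify the top singular vectors through an auxiliary Markov chain and the spectral theory of stochastic matrices. They subtract the top term from three singular value decompositions and then cite the matrix inequality $\sigma_j(AB)\le\sigma_j(A)\sigma_1(B)$. Calmon et al. [9] obtain the version without the factor $\lambda_2(Y;Z)$ by centering the matrices and citing Weyl's monotonicity theorem. For the formulation by conditional expectations, see [10] and [11, Theorem 8].

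Our proof subtracts no matrices and cites no eigenvalue inequality. Its dimension count is the classical one behind the Courant–Fischer theorem. For Theorem A, I therefore claim only a shorter self-contained argument and no new idea.

Sections 3–5 contain the complete proofs. They assume only elementary probability and linear algebra, up to the spectral theorem for symmetric matrices.

## 3. Singular values and least squares

Let $L(X)$ be the space of real random variables that are functions of $X$, with inner product $\langle f,g\rangle=\mathbb E[fg]$. Write $E_Y=\mathbb E[\,\cdot\mid Y]$. This is the orthogonal projection onto $L(Y)$.

In the orthonormal bases $1_{\{X=x\}}/\sqrt{p(x)}$ and $1_{\{Y=y\}}/\sqrt{p(y)}$, the map $E_Y:L(X)\to L(Y)$ has matrix $\tilde P_{XY}^{\,T}$. So the quadratic form $\|E_Yf\|^2$ on $L(X)$ has eigenvalues $\lambda_k(X;Y)^2$. This form is at most $\|f\|^2$, with equality at $f=1$. Hence $\lambda_1=1$, and $L(X)$ has an orthonormal basis $\varphi_1=1,\varphi_2,\dots$ with

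$$\|E_Yf\|^2=\sum_k\lambda_k(X;Y)^2\,\langle f,\varphi_k\rangle^2. \tag{1}$$

Applying (1) to $f-\mathbb Ef$ shows that $\lambda_2(X;Y)\le\rho$ if and only if

$$\operatorname{Var}(E_Yf)\le\rho^2\operatorname{Var}f\qquad\text{for all }f\in L(X). \tag{2}$$

By Pythagoras, the minimum of $\operatorname{Var}(f-g)$ over $g\in L(Y)$ is attained at $g=E_Yf$ and equals $\operatorname{Var}f-\operatorname{Var}(E_Yf)$. So (2) is equivalent to

$$\operatorname{Var}(f-g)\ge(1-\rho^2)\operatorname{Var}f\qquad\text{for all }f\in L(X),\ g\in L(Y). \tag{3}$$

## 4. Proof of Theorem B

The joint law has the form

$$p(x,u^n,v^n,z)=a(x\mid u^n)\,b(z\mid v^n)\prod_{k=1}^n p_k(u_k,v_k), \tag{4}$$

where $a$ and $b$ are channels. Conditioning on $C$ only replaces some factors $p_k$ by laws with a constant coordinate. Such a law has $\lambda_2=0$, because its matrix has a single row or column. The hypotheses are thus preserved, and we may omit $C$. Since $\lambda_i\le\lambda_2$, it suffices to prove $\lambda_2(X;Z)\le\rho$.

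We induct on $n$. If $n=0$, then $X$ and $Z$ are independent, so $\tilde P_{XZ}$ has rank one and $\lambda_2(X;Z)=0$.

Let $n\ge1$. Put $W=(U_n,V_n)$ and $c=1-\rho^2$, and take $f\in L(X)$ and $g\in L(Z)$. We read off two facts from (4).

* Given $W=w$, the law has the form (4) with $n-1$ pairs. By induction, (3) holds for $f$ and $g$ under this conditional law.
* The conditional law of $X$ given $W$ depends only on $U_n$, and that of $Z$ only on $V_n$. So $E_Wf\in L(U_n)$ and $E_Wg\in L(V_n)$, and (3) for the pair $(U_n,V_n)$ applies to them.

The law of total variance now gives

$$\begin{aligned}
\operatorname{Var}(f-g)&=\mathbb E\operatorname{Var}(f-g\mid W)+\operatorname{Var}(E_Wf-E_Wg)\\
&\ge c\,\mathbb E\operatorname{Var}(f\mid W)+c\operatorname{Var}(E_Wf)=c\operatorname{Var}f .
\end{aligned}$$

This is (3) for the pair $(X,Z)$. ∎

## 5. Proof of Theorem A

The second inequality holds because $\lambda_2\le\lambda_1=1$. For the first, we may assume $i\le\dim L(X)$, since otherwise $\lambda_i(X;Z)=0$.

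Let $(\varphi_k)$ and $(\psi_k)$ be the bases of $L(X)$ given by (1) for the pairs $(X,Y)$ and $(X,Z)$. A system of $i-1$ homogeneous linear equations in $i$ unknowns has a nonzero solution. So there is a unit vector

$$f\in\operatorname{span}(\psi_1,\dots,\psi_i)\qquad\text{with}\qquad f\perp\varphi_1,\dots,\varphi_{i-1}.$$

Since $\varphi_1=1$, both $f$ and $E_Yf$ have mean zero. Therefore

$$\lambda_i(X;Z)\le\|E_Zf\|=\|E_ZE_Yf\|\le\lambda_2(Y;Z)\,\|E_Yf\|\le\lambda_2(Y;Z)\,\lambda_i(X;Y).$$

The outer inequalities follow from (1) and the choice of $f$. The equality follows from the Markov property $\mathbb E[f\mid Y,Z]=E_Yf$. The middle inequality is (2) for the pair $(Y,Z)$. ∎

## 6. Complements

Nothing in this section is needed for Theorems A and B. Sections 6.1 and 6.2 recover the remaining results on singular values in Section 2 of [1].

### 6.1 The three-factor bound and Theorem 1 of [1]

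Taking $X=U^n$ and $Z=V^n$ in Theorem B gives tensorization as a corollary. Each $\lambda_i$ is symmetric in its two arguments, so two uses of Theorem A give the intermediate bound of [1, §2.3]. For $i\ge2$,

$$\lambda_i(X;Z)\le\lambda_2(X;U^n)\,\lambda_i(U^n;V^n)\,\lambda_2(V^n;Z)\le\rho\,\lambda_2(X;U^n)\,\lambda_2(V^n;Z).$$

Theorem 1 of [1] says that a nonnegative matrix $P$ has marginals $p_X,p_Y$ exactly when its normalization $\tilde P$ has top singular value $1$ with singular vectors $\sqrt{p_X},\sqrt{p_Y}$. Necessity was proved in Section 3, since these two vectors represent the constant function $1$. Conversely, the equations $\tilde P\sqrt{p_Y}=\sqrt{p_X}$ and $\tilde P^T\sqrt{p_X}=\sqrt{p_Y}$ are exactly the marginal conditions.

### 6.2 Theorem 3 of [1]

That theorem says that, for a prescribed nondegenerate law of $X$, the factor $\lambda_2(X;U^n)$ can approach $1$. Its proof in [1] uses matrix perturbation theory. A direct coupling gives the conclusion for all the singular values at once.

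**Proposition.** Let $p(x)$ be a positive distribution on $m\ge2$ symbols. Let $U_1,\dots,U_n$ be i.i.d. and nonconstant, and put $\delta=(\max_u\mathbb P(U_1=u))^n$. There is a coupling of $X\sim p$ with $U^n$ such that

$$\lambda_m(X;U^n)^2\ge1-2\delta\sum_x\frac1{p(x)} .$$

In particular, $\lambda_2,\dots,\lambda_m$ all tend to $1$ as $n\to\infty$.

*Proof.* Partition $[0,1)$ into intervals $I_x$ of lengths $p(x)$. Partition it again into intervals $J_s$ of lengths $q(s)=\mathbb P(U^n=s)\le\delta$. Read off both $X$ and $U^n$ from one uniform point of $[0,1)$.

At most two intervals $J_s$ meet $I_x$ without lying inside it. So those inside it have total length at least $p(x)-2\delta$. Hence

$$\sum_{k=1}^m\lambda_k^2=\sum_{x,s}\frac{|I_x\cap J_s|^2}{p(x)q(s)}\ge\sum_x\ \sum_{s:\,J_s\subseteq I_x}\frac{q(s)}{p(x)}\ge m-2\delta\sum_x\frac1{p(x)} .$$

The first $m-1$ terms on the left are each at most $1$. ∎

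### 6.3 The matrix inequality cited in [1] is equivalent to Theorem A

Kang and Ulukus deduce Theorem A from $\sigma_j(AB)\le\sigma_j(A)\sigma_1(B)$, where $\sigma_j$ denotes the $j$-th largest singular value of a real matrix. The converse deduction is equally short.

Pad $A$ and $B$ with zeros to size $d\times d$. Let $Q$ be a $(d+1)\times d$ matrix with orthonormal columns orthogonal to the all-ones vector. Let $J$ be the square matrix of order $d+1$ with all entries $1/(d+1)$. For small $\varepsilon>0$, the matrices

$$J+\varepsilon QAQ^T\qquad\text{and}\qquad J+\varepsilon QBQ^T$$

are doubly stochastic, and their product is $J+\varepsilon^2QABQ^T$.

Use them as the transition matrices of a chain $X\to Y\to Z$ with $X$ uniform. The three matrices are then $\tilde P_{XY}$, $\tilde P_{YZ}$ and $\tilde P_{XZ}$. Their singular values are $1$ followed by those of $\varepsilon A$, $\varepsilon B$ and $\varepsilon^2AB$, respectively. Theorem A with $i=j+1$ gives the matrix inequality.

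Citing that inequality therefore assumes the substance of Theorem A, and any self-contained proof of Theorem A must in effect prove it. In Section 5, the choice of $f$ does this.
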